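\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}

\title[Large advection and an arbitrary Robin coefficient]{The principal eigenvalue with large advection and a Robin coefficient of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_1(\alpha)$ be the principal eigenvalue of
\[
-\Delta\varphi-2\alpha\nabla m\cdot\nabla\varphi+V\varphi=\lambda\varphi\ \text{ in }\Omega,\qquad \partial_n\varphi+\beta\varphi=0\ \text{ on }\partial\Omega .
\]
We determine $\lim_{\alpha\to\infty}\lambda_1(\alpha)\in[-\infty,\infty]$ for every $\beta\in C^2(\partial\Omega)$, when $m$ is smooth and its critical set consists of non-degenerate points or manifolds. This removes both structural hypotheses of a theorem of Peng and Zhang, and gives a necessary and sufficient condition for boundedness. The limit involves derivatives of $\beta$, and may be decided by critical points that are not local maxima. For $\beta\in C^{1,1}$, the eigenvalue can be bounded and divergent even for a constant drift in a ball. For variable Robin coefficients, this answers a question of Berestycki, Hamel and Nadirashvili in the negative.
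\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded smooth domain with boundary $\Gamma$ and outer unit normal $n$. We study the principal eigenvalue $\lambda_1(\alpha)$ of
\begin{equation}\label{P}
\begin{cases}
-\Delta\varphi-2\alpha\nabla m\cdot\nabla\varphi+V\varphi=\lambda\varphi&\text{in }\Omega,\\
\partial_n\varphi+\beta\varphi=0&\text{on }\Gamma,
\end{cases}
\end{equation}
as $\alpha\to\infty$. Throughout, $m\in C^\infty(\overline\Omega)$, $V\in C(\overline\Omega)$, and $\beta\in C(\Gamma)$ has arbitrary sign. A diffusion coefficient in front of $\Delta$ can be divided out.

Berestycki, Hamel and Nadirashvili \cite{BHN} found the large drift limit for divergence-free fields under the Dirichlet condition, and under the Neumann condition when the field is tangent to $\Gamma$. For Robin conditions they asked when the eigenvalue stays bounded, and whether boundedness forces convergence; see the accounts in \cite{PZ,BXZZ}.

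Gradient fields were treated by Chen and Lou \cite{CL1} for $\beta=0$, and by Peng and Zhang \cite{PZ} for general $\beta$. In the terminology of \cite{PZ}, the critical points are those of $m$ and of $m|_\Gamma$. Such a point is non-degenerate if $\det D^2m\neq0$ in the case $\nabla m=0$, and if $\det D^2(m|_\Gamma)\ne0$ otherwise. Let $\Sigma_1$ be the set of interior local maxima of $m$. Let $\Sigma_2$ and $\Sigma_3$ be the sets of local maxima on $\Gamma$ at which $\beta=0$ and $\beta<0$, respectively. Two hypotheses are used in \cite{PZ}.

\smallskip
\noindent\textbf{(A1)} $\beta$ vanishes identically near $\Sigma_2$.

\noindent\textbf{(A2)} Near the closure of $\{\beta<0\}$, some smooth field $\nu$ satisfies $\nu\cdot n\ge c>0$ and $\nu\cdot\nabla m\le0$.
\smallskip

The result closest to ours is the following. Its non-degeneracy hypothesis needs a small amendment at zeros of $\nabla m$ on $\Gamma$; see Theorem \ref{T6}.

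\begin{thm}[{\cite[Theorem 3]{PZ}}]\label{old}
Suppose that the critical points of $m$ are non-degenerate and that {\rm(A1)} holds. If $\Sigma_3\ne\emptyset$, then $\lambda_1(\alpha)\to-\infty$. If $\Sigma_3=\emptyset$ and {\rm(A2)} holds, then $\lambda_1(\alpha)\to\min_{\Sigma_1\cup\Sigma_2}V$, where $\min\emptyset=+\infty$.
\end{thm}

Certain degenerate isolated critical points are also considered in \cite{PZ}, and the one-dimensional problem is analysed in \cite{PZh,PZ}. Later work concerns planar non-gradient fields under the Neumann condition \cite{LLZ}, refined limiting profiles \cite{GLZ}, Morse functions on closed manifolds \cite{XZ}, and divergence caused by an infinitely oscillating $m$ \cite{BXZZ}. For non-degenerate critical points, the small diffusion limits of \cite{CL2,PZZ} describe $\lambda_1(\alpha)$ up to $o(\alpha)$, which does not decide boundedness. To our knowledge, for $N\ge2$ the limit has not been determined in general when (A1) or (A2) fails, or when $m$ has critical manifolds.

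\section{Statement of the main results}

Put $a=\partial_nm$ on $\Gamma$. The relevant critical set is
\[
\CC=\{x\in\Omega:\nabla m=0\}\cup\{x\in\Gamma:\nabla_\Gamma m=0,\ a\ge0\}.
\]
We impose a condition of Morse--Bott type.

\smallskip
\noindent\textbf{(H)} $\CC$ has finitely many components. Each component $K$ is a compact smooth manifold without boundary, possibly a point, of one of the following types.
\begin{itemize}
\item[I.] $K\subset\Omega$, and the Hessian $H(y)$ of $m$ on $(T_yK)^\perp$ is invertible for all $y\in K$.
\item[II.] $K\subset\Gamma$, $a>0$ on $K$, and the Hessian $H(y)$ of $m|_\Gamma$ on $(T_yK)^\perp\cap T_y\Gamma$ is invertible.
\item[III.] $K\subset\Gamma$, $a=0$ on $K$, and both the Hessian $H(y)$ of $m$ on $(T_yK)^\perp$ and the Hessian of $m|_\Gamma$ on $(T_yK)^\perp\cap T_y\Gamma$ are invertible.
\end{itemize}

The limit is expressed through three functions $E,\rho,G$ on $\CC$. Let $\tr H^+$ be the sum of the positive eigenvalues of $H$, and let an empty determinant equal $1$. Define
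\[
\begin{array}{c|c|c}
\text{type}&E&\rho\\ \hline
\text{I}&\tr H^+&|\det H|^{-1/2}\\
\text{II}&\tr H^++a\beta&a^{-1}|\det H|^{-1/2}\\
\text{III}&\beta\text{ if }H<0,\quad 1\text{ otherwise}&|\det H|^{-1/2}
\end{array}
\]

To define $G$ we need coordinates near $K$. Let $M=\Omega$ in type I and $M=\Gamma$ otherwise. Points of $M$ near $K$ are written $\exp_y z$, with $y\in K$ and $z$ normal to $K$ in $M$. In types II and III we add the coordinate $t=\operatorname{dist}(x,\Gamma)$, so that $\partial_t=-\partial_n$. In type I, terms containing $t$ and conditions on $\Gamma$ are to be deleted. Put $d=\operatorname{dist}(x,K)$ and $|H|=(H^2)^{1/2}$.

In type III set $G=0$. In types I and II, with $\beta\in C^2$ near $K$, Lemma \ref{L3} provides $S\in C^\infty$ and $\psi\in C^2$ near $K$ such that
\begin{gather}
S|_M=\tfrac12|H|z\cdot z+O(|z|^3),\qquad 0\le|\nabla m|^2-|\nabla S|^2\le Cd^6,\label{eik}\\
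\psi|_K=0,\qquad F:=\nabla S\cdot\nabla\psi+\tfrac12\Delta(S+m)-E(y)=o(|z|^2+t),\label{tra}\\
\partial_tS=a,\qquad\partial_t\psi=\beta\qquad\text{on }\Gamma.\label{bc}
\end{gather}
Their Taylor coefficients along $K$ are found from finitely many linear algebraic equations. We take any such pair and set
\[
G=-(\Delta\psi+|\nabla\psi|^2)\big|_K .
\]
Finally, for $c\in\R$ let
\begin{multline*}
\mu_K(c)=\inf\Big\{\int_K\big(|\nabla f|^2+(V+G)f^2\big)\rho:\\ f\in H^1(K),\ \int_Kf^2\rho=1,\ (E-c)f=0\text{ a.e.}\Big\},
\end{multline*}
with $\inf\emptyset=+\infty$. For a point $K=\{p\}$, this equals $V(p)+G(p)$ if $E(p)=c$, and $+\infty$ otherwise.

\begin{theorem}\label{T1}
Assume {\rm(H)}, and let $\beta$ be of class $C^2$ near each component $K\subset\Gamma$ with $\min_KE=0$. Put $E_*=\min_\CC E$.
\begin{itemize}
\item[(i)] If $E_*<0$, then $\lambda_1(\alpha)\to-\infty$. If $E_*\ge0$, then
\[
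\lim_{\alpha\to\infty}\lambda_1(\alpha)=\min_K\mu_K(0).
\]
In particular, $\lambda_1(\alpha)$ stays bounded if and only if $E\ge0$ on $\CC$ and some $K$ carries a nonzero $f\in H^1(K)$ with $Ef=0$.
\item[(ii)] If $\beta\in C^2(\Gamma)$ and $\nabla m\ne0$ on $\Gamma$, then
\[
\frac{\lambda_1(\alpha)}{2\alpha}\to E_*,\qquad\lambda_1(\alpha)-2\alpha E_*\to\min_K\mu_K(E_*).
\]
\item[(iii)] Under the Dirichlet condition, the principal eigenvalue tends to the minimum of $\mu_K(0)$ over the components of type {\rm I}.
\end{itemize}
\end{theorem}

For isolated critical points the result takes the following form.

\begin{theorem}\label{T2}
In Theorem \ref{T1}, suppose that $\CC$ is finite. Then
\[
\lim_{\alpha\to\infty}\lambda_1(\alpha)=
\begin{cases}
-\infty&\text{if }E_*<0,\\
\min\{V(p)+G(p):p\in\CC,\ E(p)=0\}&\text{if }E_*=0,\\
+\infty&\text{if }E_*>0.
\end{cases}
\]
The set $\{E=0\}$ consists of $\Sigma_1$, $\Sigma_2$, and the points of type {\rm II} with $a\beta=-\tr H^+<0$. One may take $G=0$ on $\Sigma_1$ and at points of type {\rm III}. At a point $p\in\Sigma_2$ of type {\rm II}, one may take
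\begin{equation}\label{G}
G(p)=\tfrac12\tr\Big(B^{-1}\big(a\nabla_\Gamma^2\beta+\nabla^3_\Gamma m(\xi,\cdot,\cdot)\big)\Big)-|\xi|^2,
\end{equation}
where $B=-\nabla_\Gamma^2m$, $\xi=aB^{-1}\nabla_\Gamma\beta$, and all quantities are evaluated at $p$.
\end{theorem}

\begin{remark}
(i) Hypothesis (A1) makes \eqref{G} vanish, and (A2) forces $\beta\ge0$ at points of type II. So Theorem \ref{T2} reduces to the formula of Theorem \ref{old} under these hypotheses.

(ii) Without them that formula changes. In the unit disc, take $m=x_1^2+2x_2^2$, $V=0$ and $\beta=-\kappa x_1^2$. At the origin $E=6$. At $(0,\pm1)$ we have $E=0$ and $G=-2\kappa$. At $(\pm1,0)$ we have $E=2-2\kappa$. For $\kappa=1$, solving \eqref{eik}--\eqref{bc} at $(1,0)$ gives $\psi=2\vartheta^2-t-\frac32t^2+o(d^2)$, where $\vartheta$ is the polar angle. Hence $G(\pm1,0)=-3$, and
\[
\lim_{\alpha\to\infty}\lambda_1(\alpha)=-2\kappa\ \ (\kappa<1),\qquad -3\ \ (\kappa=1),\qquad-\infty\ \ (\kappa>1).
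\]
For $\kappa\ge1$, the limit is decided by the \emph{minima} of $m|_\Gamma$.

(iii) In \cite{PZ} only $m\in C^2$ is required. Formula \eqref{G} shows that higher derivatives enter once (A1) is dropped. We have not optimised the regularity of $m$.
\end{remark}

Degenerate critical points can be admitted as well. We call an interior critical point $p$ \emph{semi-quasihomogeneous} if the following holds in some smooth coordinates centred at $p$. For some $w_i\in(0,1)$ and $T_rx=(r^{w_i}x_i)_i$, the functions $m_r=r^{-1}(m\circ T_r-m(0))$ converge in $C^1_{\rm loc}$, as $r\to0$, to a polynomial $P$ whose only critical point is $0$. Then $P\circ T_r=rP$.

\begin{theorem}\label{T3}
Allow $\CC$ to contain, besides components as in Theorem \ref{T1}, finitely many isolated points $p$ of the following kinds.
\begin{itemize}
\item[(a)] $p$ is a local maximum of $m$, and $\beta=0$ near $p$ if $p\in\Gamma$.
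\item[(b)] For arbitrarily small $\varepsilon>0$ there is a Lipschitz field $Y$ on a neighbourhood of $p$ with $|Y|\le\varepsilon$, $\dv Y\ge1$, $Y\cdot\nabla m\ge0$, and $Y\cdot n\le2\varepsilon^2\beta$ on $\Gamma$.
\item[(c)] $p\in\Omega$ is semi-quasihomogeneous and is not a local maximum.
\end{itemize}
Set $E(p)=G(p)=0$ in case {\rm(a)}, and $E(p)=1$ in cases {\rm(b)} and {\rm(c)}. Then Theorem \ref{T1}{\rm(i)} remains true.
\end{theorem}

\begin{remark}
Case (b) contains the interior conditions (A3)(i) of \cite[Theorem 4]{PZ}. Those conditions supply a smooth field $\xi$ and a $C^1$ function $h$, with $h(p)=0$ and $\xi\cdot\nabla h(p)>0$, such that $h\,\xi\cdot\nabla m\ge0$ or $\xi\cdot\nabla m\ge0$ near $p$. On a small ball, take for $Y$ a fixed multiple of $h\xi$ or of $(h+\sup|h|)\xi$. We do not recover all the degenerate boundary cases of that theorem; see also Remark \ref{R4}(ii).
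\end{remark}

The proof localises near each $K$ and divides by an approximate ground state that satisfies the Robin condition exactly. A compactness argument in rescaled normal variables then gives the limit. The localisation formula and the eikonal and transport equations are standard semiclassical tools \cite{Si,HS}; see \cite{HS,ABM} for critical manifolds in the absence of a boundary. In types I and II, $E$ is the quantity appearing in \cite{CL2,PZZ}. The weight $|\det H|^{-1/2}$ and the limiting diffusion on an interior manifold of maxima are familiar from \cite{Hw,Ka}. The main new point is the analysis at the boundary, to order one and with no sign condition.

Section 3 contains the proofs. Section 4 shows by three counterexamples that the hypotheses cannot simply be omitted.

\section{Proofs of Theorems \ref{T1}--\ref{T3}}

Put $s=2\alpha\ge1$, $\|u\|^2=\int_\Omega|u|^2e^{sm}$, and
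\[
Q(u)=\int_\Omega(|\nabla u|^2+Vu^2)e^{sm}+\int_\Gamma\beta u^2e^{sm}.
\]
Then $\lambda_1=\min Q(u)/\|u\|^2$ over $H^1(\Omega)\setminus\{0\}$. For a relatively open set $U\subset\overline\Omega$, let $\lambda(U,s)$ be the infimum of this quotient over functions with compact support in $U$. Constants $c,C>0$ do not depend on $s$.

Integration by parts gives two identities. For a field $Y$ that is Lipschitz near the support of $u$,
\begin{equation}\label{div}
\int_\Omega\big[(\dv Y+sY\cdot\nabla m)u^2+2uY\cdot\nabla u\big]e^{sm}=\int_\Gamma(Y\cdot n)u^2e^{sm}.
\end{equation}
If $\Psi\in W^{2,\infty}$ and $\partial_n\Psi=-\beta$ near the support of $v$, then
\begin{equation}\label{gs}
Q(e^\Psi v)=\int_\Omega\big[|\nabla v|^2+(V-\Delta\Psi-|\nabla\Psi|^2-s\nabla m\cdot\nabla\Psi)v^2\big]e^{2\Psi+sm}.
\end{equation}

\subsection{Two lemmas}
Choose $t_0$ so that $t$ is smooth on $\{t\le t_0\}$, and put $n=-\nabla t$ there. Fix $L>\max|\nabla m|/t_0$ and define
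\[
X=\nabla m-(n\cdot\nabla m-Lt)^+n\quad(t\le t_0),\qquad X=\nabla m\quad(t>t_0).
\]
This field is Lipschitz. In the collar its normal component is $\min\{n\cdot\nabla m,Lt\}$. It follows that
\[
X\cdot\nabla m\ge|X|^2,\qquad X\cdot n\le0\text{ on }\Gamma,\qquad\{X=0\}=\CC .
\]
At a point where $X\ne\nabla m$, the normal component is $Lt$. The tangential component is $\nabla_\Gamma m(\bar x)+O(t)$, where $\bar x$ is the nearest point of $\Gamma$. So $|X|\ge c(|\nabla_\Gamma m(\bar x)|+t)$ at such a point. The invertibility conditions in (H) therefore give
\begin{equation}\label{Xd}
|X|\ge cd\quad\text{near every component of type I, II or III.}
\end{equation}
The next two lemmas do not use (H).

\begin{lemma}\label{L1}
For all $u\in H^1(\Omega)$,
\begin{gather}
s^2\|Xu\|^2\le C(\|\nabla u\|^2+s\|u\|^2),\label{a}\\
\int_\Gamma u^2e^{sm}\le C\int_\Omega\big[(1+s|\nabla m|)u^2+|u||\nabla u|\big]e^{sm},\label{b}\\
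c(\|\nabla u\|^2+s^2\|Xu\|^2)\le Q(u)+Cs\|u\|^2.\label{c}
\end{gather}
Moreover $\lambda_1\le Cs$, and the principal eigenfunction with $\|\varphi\|=1$ satisfies $\|X\varphi\|^2\le C/s$.
\end{lemma}

\begin{proof}
With $Y=X$, \eqref{div} gives $s\|Xu\|^2\le C\|u\|^2+2\|Xu\|\|\nabla u\|$, hence \eqref{a}. Taking for $Y$ a smooth extension of $n$ gives \eqref{b}. By \eqref{b} we have $Q(u)\ge\frac12\|\nabla u\|^2-Cs\|u\|^2$, and \eqref{c} follows from \eqref{a}. The test function $1$ and \eqref{b} give $\lambda_1\le Cs$. Then \eqref{c} gives the last claim.
\end{proof}

Write $U_\delta(K)=\{x\in\overline\Omega:d<\delta\}$. We say that $K$ has \emph{local limit} $\Lambda_K\in[-\infty,\infty]$ if both $\liminf_s\lambda(U_\delta(K),s)$ and $\limsup_s\lambda(U_\delta(K),s)$ tend to $\Lambda_K$ as $\delta\to0$.

\begin{lemma}\label{L2}
If $\CC$ has finitely many components, then for each small $\delta>0$,
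\[
\lambda_1=\min_K\lambda(U_\delta(K),s)+O(1/s).
\]
In particular, if every $K$ has a local limit, then $\lambda_1\to\min_K\Lambda_K$.
\end{lemma}

\begin{proof}
Clearly $\lambda_1\le\lambda(U_\delta(K),s)$. Take smooth functions with $\chi_0^2+\sum_K\chi_K^2=1$, where $\chi_K$ is supported in $U_\delta(K)$ and equals $1$ near $K$. On the support of $\chi_0$ and of all the gradients, $|X|\ge c$. By Lemma \ref{L1},
\[
\lambda_1=\sum_jQ(\chi_j\varphi)-\sum_j\|\varphi\nabla\chi_j\|^2\ge\min\Big\{\min_K\lambda(U_\delta(K),s),\ cs^2-Cs\Big\}-\frac Cs .
\]
Since $\lambda_1\le Cs$, the first entry is the smaller one for large $s$.
\end{proof}

\subsection{The approximate ground state}
We use the following case of Whitney's extension theorem \cite{Wh}. On the normal spaces of a compact smooth submanifold, let $p_j(y,\cdot)$, $j=0,1,2$, be homogeneous polynomials of degree $j$ whose coefficients are $C^{2-j}$ in $y$. Then some $C^2$ function has $p_0+p_1+p_2$ as its second order Taylor polynomial in the normal variable.

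We also note that, in a local orthonormal frame of the normal bundle, the Euclidean metric is
\begin{equation}\label{met}
g_K+dz^2+dt^2+O(d).
\end{equation}

\begin{lemma}\label{L3}
Let $K$ be of type {\rm I} or {\rm II}, with $\beta\in C^2$ near $K$. Then there are $S\in C^\infty$ and $\psi\in C^2$ satisfying \eqref{eik}--\eqref{bc} near $K$.
\end{lemma}

\begin{proof}
The operator $\mathcal L=|H|z\cdot\nabla_z$ is invertible on homogeneous polynomials of each positive degree, because its eigenvalues are sums of eigenvalues of $|H|$. Its inverse is smooth in $y$.

\emph{The function $S$.} On $M$, start with $S_0=\frac12|H|z\cdot z$. Then $|\nabla_Mm|^2-|\nabla_MS_0|^2=O(|z|^3)$. Adding to $S_0$ a homogeneous term $P_j(y,z)$ of degree $j\ge3$ changes $|\nabla_MS_0|^2$ by $2\mathcal LP_j+O(|z|^{j+1})$. Choosing $P_3,\dots,P_6$ in turn, we arrange
\[
|\nabla_Mm|^2-|\nabla_MS_0|^2=|z|^6+O(|z|^7).
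\]
In type I take $S=S_0$. In type II take $S=S_0+at+\sum_{j=2}^7S_jt^j$, with coefficients defined on $\Gamma$ near $K$. The coefficient of $t^{j-1}$ in $|\nabla S|^2$ is $2jaS_j$ plus terms depending only on earlier coefficients. Since $a>0$, we can choose $S_2,\dots,S_7$ so that
\[
|\nabla m|^2-|\nabla S|^2=|z|^6+t^6+O(|z|^7+t^7).
\]
This gives \eqref{eik}. Differentiating in $t$ on $K$ gives $a\,\partial_t^2(S+m)=0$ there, and $\partial_t(S+m)=0$ on $\Gamma$. So in both types $\frac12\Delta(S+m)=\frac12\tr(|H|+H)=\tr H^+$ on $K$.

\emph{The function $\psi$.} On $M$ put $W=\frac12\Delta(S+m)+a\beta$, omitting $a\beta$ in type I. Then
\[
W=E(y)+W_1+W_2+o(|z|^2),
\]
where $W_j$ is homogeneous of degree $j$ in $z$, with $C^{2-j}$ coefficients. Suppose that $\psi_0\in C^2$ has Taylor polynomial $p_1+p_2$ in $z$. The $z$-component of $\nabla_MS_0$ is $|H|z+R+O(|z|^3)$, with $R$ smooth and quadratic in $z$. Its $y$-component is $O(|z|^2)$, while $\nabla_y\psi_0=O(|z|)$. Hence
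\[
\nabla_MS_0\cdot\nabla_M\psi_0=\mathcal Lp_1+\mathcal Lp_2+R\cdot\nabla_zp_1+o(|z|^2).
\]
Take $p_1=-\mathcal L^{-1}W_1$ and $p_2=-\mathcal L^{-1}(W_2+R\cdot\nabla_zp_1)$. Whitney's theorem provides $\psi_0$, and this settles type I.

In type II put $\psi=\psi_0+t\beta+\psi_1$, where $\psi_1\in C^2$ satisfies $\psi_1=\partial_t\psi_1=0$ and $\partial_t^2\psi_1=k$ on $\Gamma$. By Whitney's theorem, $k$ may be any continuous function. Then \eqref{bc} holds, $F\in C^1$, and $F=o(|z|^2)$ on $\Gamma$. On $K$, the derivative $\partial_tF$ is $ak$ plus a continuous function independent of $\psi_1$. Choosing $k$ so that $\partial_tF=0$ on $K$ gives \eqref{tra}.
\end{proof}

\subsection{Rescaling near a component}
Fix $K$, and subtract a constant so that $m=0$ on $K$. In type III put $S=-m$ and $\psi=0$. Define a function $\ell$ and a rescaled normal variable $\omega=(\zeta,\tau)$ by
\[
\begin{array}{lll}
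\ell=|z|^2+t,&\omega=(\sqrt s\,z,\ st)&\text{in types I and II},\\
\ell=|z|^2+t^2,&\omega=(\sqrt s\,z,\ \sqrt s\,t)&\text{in type III}.
\end{array}
\]
Thus $s\ell$ depends only on $\omega$. Let $c_s$ be the power of $s$ for which $d\omega=c_s\,dz\,dt$. On a small fixed $U_{\delta_0}=U_{\delta_0}(K)$, put
\[
\Psi=\psi-\tfrac s2(S+m),\qquad u=c_s^{1/2}e^\Psi v,\qquad d\nu_s=c_se^{2\psi-sS}dx .
\]
Then $u^2e^{sm}dx=v^2d\nu_s$. The density of $\nu_s$ with respect to $dy\,d\omega$ converges locally uniformly to
\[
\gamma=e^{-\frac12|H|\zeta\cdot\zeta-a(y)\tau}\quad\text{(types I, II)},\qquad\gamma=e^{\frac12H\omega\cdot\omega}\quad\text{(type III)}.
\]

Call $K$ \emph{exceptional} if it is of type III and $H$ is not negative definite. If $K$ is not exceptional, then $S\ge c\ell$, so the densities are bounded by $Ce^{-cs\ell}$. In that case $\int\gamma\,d\omega$ is a constant multiple of $\rho$. The constant does not affect $\mu_K$, and we absorb it into $\rho$.

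\begin{lemma}\label{L4}
Let $u_s$ be supported in $U_{\delta_0}$, with $\|u_s\|=1$ and $Q(u_s)\le As$ along a sequence $s\to\infty$. Let $v_s$ correspond to $u_s$.
\begin{itemize}
\item[(i)] We have $\|\nabla u_s\|^2\le C_As$ and $\int s\ell\,v_s^2\,d\nu_s\le C_A$, with $C_A$ independent of the sequence.
\item[(ii)] Suppose that $K$ is not exceptional and $\int|\nabla v_s|^2d\nu_s$ is bounded. Then along a subsequence $v_s$ converges to some $f(y)$, $f\in H^1(K)$, in $L^2$ on bounded sets of the variables $(y,\omega)$. The traces on $\{\tau=0\}$ converge in the same sense. For every bounded continuous $h$,
\begin{equation}\label{lim}
\int hv_s^2\,d\nu_s\to\int_Khf^2\rho,\qquad\liminf\int|\nabla v_s|^2d\nu_s\ge\int_K|\nabla f|^2\rho .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{c} and \eqref{Xd}, $\|\nabla u_s\|^2\le C_As$ and $s\|d\,u_s\|^2\le C_A$. In type II we also apply \eqref{div} to $Y=tn$, for which $Y\cdot\nabla m\ge ct$ near $K$. This gives
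\[
cs\int_\Omega t\,u_s^2e^{sm}\le C+2\|tu_s\|\|\nabla u_s\|\le C_A .
\]

(ii) By \eqref{met},
\begin{equation}\label{grad}
|\nabla v|^2\ge(1-Cd)\big(|\nabla_yv|^2+s|\nabla_\omega v|^2\big)
\end{equation}
in each of finitely many local frames. So $v_s$ is bounded in $H^1$ on bounded sets of $(y,\omega)$, and $\nabla_\omega v_s\to0$ in $L^2$ there. By compactness of the Sobolev embedding and of the trace, a subsequence converges as stated. The limit does not depend on $\omega$, so it defines a function $f\in H^1(K)$.

By (i), the mass of $v_s^2d\nu_s$ in $\{s\ell>R\}$ is at most $C_A/R$. This gives the first part of \eqref{lim}. The second follows from \eqref{grad}, a partition of unity on $K$, and weak lower semicontinuity on $\{s\ell<R\}$, on letting $R\to\infty$.
\end{proof}

For upper bounds we use $v=f(y)\chi$, where $f\in H^1(K)$, $\int_Kf^2\rho=1$, and $\chi$ is a fixed cutoff in $U_\delta$ equal to $1$ near $K$. If $K$ is not exceptional, dominated convergence gives
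\begin{equation}\label{test}
\int hv^2d\nu_s\to\int_Khf^2\rho,\qquad\int|\nabla v|^2d\nu_s\to\int_K|\nabla f|^2\rho .
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
We claim that each $K$ has the local limit
\begin{equation}\label{claim}
\Lambda_K=-\infty\ \text{ if }E_K<0,\qquad\Lambda_K=\mu_K(0)\ \text{ if }E_K\ge0,
\end{equation}
where $E_K=\min_KE$. If $E_K\neq0$, we can enclose $\beta$ between two smooth functions for which $E_K$ has the same sign. Since $Q$ is monotone in $\beta$, we may assume in all cases that $\beta\in C^2$ near $K$.

\medskip\noindent\textbf{Case 1: $K$ is of type I or II.}
Extend $G$ by the formula $-\Delta\psi-|\nabla\psi|^2$. By \eqref{bc} we have $\partial_n\Psi=-\beta$, and \eqref{gs} becomes
\begin{equation}\label{key}
Q(u)=\int\Big[|\nabla v|^2+\Big(V+G+sE(y)+sF+\frac{s^2}4\big(|\nabla m|^2-|\nabla S|^2\big)\Big)v^2\Big]d\nu_s .
\end{equation}
By \eqref{eik} and \eqref{tra}, the last two terms of the potential tend to $0$ at each fixed $(y,\omega)$, and are bounded by a fixed polynomial in $|\omega|$. For $v=f\chi$, dominated convergence and \eqref{test} give
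\[
\frac{Q(u)}{\|u\|^2}=s\,\frac{\int E(y)v^2d\nu_s}{\int v^2d\nu_s}+\int_K\big(|\nabla f|^2+(V+G)f^2\big)\rho+o(1).
\]
First take $f$ supported near a minimum point of $E$. Then take any $f$ with $(E-E_K)f=0$. We obtain
\begin{equation}\label{up}
\limsup_s\frac{\lambda(U_\delta,s)}s\le E_K,\qquad\limsup_s\big(\lambda(U_\delta,s)-sE_K\big)\le\mu_K(E_K).
\end{equation}

For the lower bound, suppose that $\Lambda'=\liminf_s(\lambda(U_\delta,s)-sE_K)<+\infty$. Choose normalised $u_s$ supported in $U_\delta$ with $Q(u_s)-sE_K\to\Lambda'$ along a sequence. For large $s$, Lemma \ref{L4}(i) applies with $A=|E_K|+1$, which does not depend on $\delta$. On $U_\delta$ we have $|F|\le\varepsilon(\delta)\ell$, where $\varepsilon(\delta)\to0$ as $\delta\to0$. The $s^2$ term in \eqref{key} is nonnegative. Hence
\[
Q(u_s)-sE_K\ge\int\Big[|\nabla v_s|^2+\big(V+G+s(E(y)-E_K)\big)v_s^2\Big]d\nu_s-C_A\varepsilon(\delta).
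\]
So $\int|\nabla v_s|^2d\nu_s$ is bounded, and $\int(E(y)-E_K)v_s^2d\nu_s\to0$. The function $f$ of Lemma \ref{L4}(ii) therefore satisfies $\int_Kf^2\rho=1$ and $(E-E_K)f=0$. By \eqref{lim},
\begin{equation}\label{low}
\liminf_s\big(\lambda(U_\delta,s)-sE_K\big)\ge\mu_K(E_K)-C_A\varepsilon(\delta).
\end{equation}
This also holds trivially if $\Lambda'=+\infty$. Since $\mu_K(E_K)>-\infty$, \eqref{up} and \eqref{low} show that $\lambda(U_\delta,s)/s\to E_K$, and they prove \eqref{claim}.

\medskip\noindent\textbf{Case 2: $K$ is of type III and $H<0$.}
Write $\beta=\beta(y)+b(y,z)$. Then $|b|\le Cd$, and $\sqrt s\,b\to\nabla_\Gamma\beta(y)\cdot\zeta$ locally uniformly in $(y,\zeta)$. On $\Gamma$, the measure with density $u^2e^{sm}$ equals $\sqrt s\,v^2\gamma_s\,dy\,d\zeta$. Here $\gamma_s\to\gamma(y,\zeta,0)$ locally uniformly, and $\gamma_s\le Ce^{-c|\zeta|^2}$. The limit $\gamma(y,\zeta,0)$ is even in $\zeta$.

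For $v=f\chi$, the contribution of $b$ to $Q$ thus tends to $0$. If $\beta f=0$ on $K$, the contribution of $\beta(y)$ is zero, and \eqref{test} gives $\limsup_s\lambda(U_\delta,s)\le\mu_K(0)$. If $E_K<0$, take $f$ supported where $\beta<0$. Then $\lambda(U_\delta,s)\le-c\sqrt s$ for large $s$.

It remains to prove the lower bound when $\beta\ge0$ on $K$. Apply \eqref{div} with $Y=d\,n$, and use $|\nabla m|\le Cd$, \eqref{Xd} and \eqref{a}. For $w$ supported in $U_\delta$ this gives
\begin{equation}\label{tr}
\int_\Gamma d\,w^2e^{sm}\le C\big(\|w\|^2+s\|d\,w\|^2+\|d\,w\|\|\nabla w\|\big)\le C\big(\|w\|^2+s^{-1}\|\nabla w\|^2\big).
\end{equation}
Let $u_s$ be normalised and supported in $U_\delta$, with $Q(u_s)$ bounded above along a sequence. By \eqref{tr}, both $\|\nabla u_s\|^2=\int|\nabla v_s|^2d\nu_s$ and $\int_\Gamma\beta(y)u_s^2e^{sm}$ are bounded. Let $f$ be given by Lemma \ref{L4}(ii). The factor $\sqrt s$ in the boundary measure and the convergence of traces force $\beta f=0$ on $K$.

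We next show that $\int_\Gamma bu_s^2e^{sm}\to0$. The part over $\{|\zeta|\le2R\}$ tends to $0$, by convergence of traces and oddness. For the rest, apply \eqref{tr} to $w=\eta u_s$, where $\eta=\min\{1,(|\omega|/R-1)^+\}$. We have $|\nabla\eta|\le C\sqrt s/R$, and $\|\eta u_s\|^2\le CR^{-2}$ by Lemma \ref{L4}(i). So this part is at most $C(R^{-2}+s^{-1})$ in absolute value, and $R$ is arbitrary.

Dropping the nonnegative term with $\beta(y)$ and using \eqref{lim}, we get $\liminf Q(u_s)\ge\mu_K(0)$. This proves \eqref{claim}.

\medskip\noindent\textbf{Case 3: $K$ is exceptional.}
We must show that $\lambda(U_\delta,s)\to+\infty$. Otherwise there are normalised $u_s$ supported in $U_\delta$ with $Q(u_s)\le C$ along a sequence. By \eqref{b}, Lemma \ref{L4}(i) and $|\nabla m|\le Cd$, we have $\int_\Gamma u_s^2e^{sm}\le C\sqrt s$. Hence $\|\nabla u_s\|^2\le C\sqrt s$, and \eqref{grad} gives $\int|\nabla_\omega v_s|^2d\nu_s\to0$.

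Let $D_R=\{|\omega|<R,\ \tau>0\}$ and $R>R_0$. Apply the Poincar\'e inequality on $D_R$ in each fibre and integrate over $K$. This gives
\[
\limsup_s\int_{\{\omega\in D_{R_0}\}}v_s^2\,d\nu_s\le2\max_{y\in K}\frac{\int_{D_{R_0}}\gamma\,d\omega}{\int_{D_R}\gamma\,d\omega}.
\]
Each $H(y)$ has a positive eigenvalue, and $\gamma$ is even in $\omega$. So $\int_{D_R}\gamma\,d\omega\to\infty$ as $R\to\infty$, uniformly on the compact set $K$. The left side is therefore zero for every $R_0$. This contradicts Lemma \ref{L4}(i), and \eqref{claim} is proved.

\medskip
Assertion (i) follows from \eqref{claim} and Lemma \ref{L2}. In (ii) there is no component of type III, so (ii) follows from \eqref{up}, \eqref{low} and Lemma \ref{L2} on letting $\delta\to0$.

For (iii), the Dirichlet eigenvalue is at most $\lambda(U_\delta(K),s)$ for each $K$ of type I. It is at least the Robin eigenvalue with $\beta=1$, for which $E>0$ on every component in $\Gamma$. So (iii) follows from (i) and \eqref{claim}. \qed

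\subsection{Proof of Theorem \ref{T2}}
The limit is that of Theorem \ref{T1}(i). A point of $\CC$ is a local maximum exactly when $H<0$, which gives the description of $\{E=0\}$. At a local maximum $p$ we may take $S=m(p)-m$. In type I we may then take $\psi=0$, so $G=0$.

Let $p\in\Sigma_2$ be of type II, and use geodesic coordinates $z$ on $\Gamma$ at $p$. Write $T=\nabla^3_\Gamma m(p)$ and $\nabla_z\psi=-\xi+Az+o(|z|)$ on $\Gamma$, with $\xi$ and $A$ to be found. We have $\nabla_zS=Bz-\frac12T(z,z,\cdot)+O(|z|^3)$. On $\Gamma$, \eqref{tra} reads $\nabla_\Gamma S\cdot\nabla_\Gamma\psi+a\beta=o(|z|^2)$. Its linear terms give $\xi=aB^{-1}\nabla_\Gamma\beta$. Its quadratic terms give
\[
Bz\cdot Az+\tfrac12T(\xi,z,z)+\tfrac a2\nabla^2_\Gamma\beta(z,z)+(\nabla_\Gamma a\cdot z)(\nabla_\Gamma\beta\cdot z)=0 .
\]
Contracting this quadratic form with $B^{-1}$ yields
\[
-\tr A=\tfrac12\tr\big(B^{-1}(T(\xi,\cdot,\cdot)+a\nabla_\Gamma^2\beta)\big)+a^{-1}\nabla_\Gamma a\cdot\xi .
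\]
Since $\partial_t\psi(p)=\beta(p)=0$, the condition $\partial_tF(p)=0$ reads $a\,\partial_t^2\psi=\nabla_\Gamma a\cdot\xi$. Also $G=-\tr A-\partial_t^2\psi-|\xi|^2$ at $p$. The terms containing $\nabla_\Gamma a$ cancel, and \eqref{G} follows. \qed

\subsection{Proof of Theorem \ref{T3}}
By Lemma \ref{L2} and \eqref{claim}, it suffices to show that $\{p\}$ has local limit $V(p)$ in case (a), and $+\infty$ in cases (b) and (c).

(a) The maximum is strict, since $p$ is isolated in $\CC$. For small $\delta$ there is no boundary term, so $\lambda(U_\delta,s)\ge\inf_{U_\delta}V$. For a fixed cutoff $\chi$ equal to $1$ near $p$, the ratio $\|\nabla\chi\|/\|\chi\|$ decays exponentially. Hence $\limsup_s\lambda(U_\delta,s)\le\sup_{U_\delta}V$.

(b) For $u$ supported in the given neighbourhood, \eqref{div} gives
\[
\|u\|^2\le2\varepsilon^2\int_\Gamma\beta u^2e^{sm}+\tfrac12\|u\|^2+2\varepsilon^2\|\nabla u\|^2 .
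\]
So $\lambda(U_\delta,s)\ge(2\varepsilon)^{-2}+\min V$ for small $\delta$ and all $s$.

(c) A change of coordinates alters $\|\nabla u\|/\|u\|$ by a bounded factor, so we work in the coordinates of the definition. Define $\sigma(x)>0$ for $x\neq0$ by $|T_{1/\sigma}x|=1$, and put $\bar w=\max_iw_i<1$. Let $Y$ be a smooth field on $\R^N$ with
\[
Y_i=\sigma^{2w_i-1-\bar w}\,\partial_iP\qquad\text{for }\sigma\ge1 .
\]
Under the dilations $T_r$, the function $Y_i$ has degree $w_i-\bar w\le0$, and $\dv Y$ has degree $-\bar w$. So both are bounded. If $x=T_\sigma x_0$ with $|x_0|=1$, then
\[
Y\cdot\nabla m_{1/s}(x)=\sigma^{1-\bar w}\,\nabla P(x_0)\cdot\nabla m_{\sigma/s}(x_0)\ge c\,\sigma^{1-\bar w}\qquad(1\le\sigma\le\varepsilon_0s),
\]
for some small $\varepsilon_0>0$. Apply \eqref{div} with the weight $e^{m_{1/s}}$. For $v$ supported in $\{\sigma<\varepsilon_0s\}$ we obtain
\begin{equation}\label{tight}
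\int\sigma^{1-\bar w}v^2e^{m_{1/s}}\le C\int(v^2+|\nabla v|^2)e^{m_{1/s}} .
\end{equation}

Suppose that $\lambda(U_\delta,s)$ is bounded along a sequence, with $\delta$ small. Composing almost minimisers with $T_{1/s}$ and normalising gives functions $v_s$ with
\[
\int v_s^2e^{m_{1/s}}=1,\qquad\int|\nabla v_s|^2e^{m_{1/s}}\le Cs^{-2\min_i w_i}.
\]
A subsequence converges in $L^2_{\rm loc}$ to a constant, which is nonzero by \eqref{tight}. Hence $\int e^P<\infty$. The open set $\{P>0\}$ is invariant under all $T_r$, so it is empty or has infinite measure. Thus $P\le0$. A zero of $P$ other than $0$ would then be a critical point, so $P<0$ on the unit sphere. This makes $p$ a local maximum of $m$, a contradiction. \qed

\section{Three counterexamples}

The first example shows that $C^2$ cannot be replaced by $C^{1,1}$ in Theorem \ref{T1}. Its drift is constant, hence divergence-free.

\begin{theorem}\label{T4}
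Let $\Omega$ be a smooth convex domain of revolution about the $x_N$-axis, on whose closure $x_N$ has a single maximum point; for instance, a ball. Let $m=x_N$ and $V=0$. There is a nonnegative $\beta\in C^{1,1}(\Gamma)$ such that $\lambda_1(\alpha)$ is bounded and
\[
\liminf_{\alpha\to\infty}\lambda_1(\alpha)\le2(N-1)<4(N-1)\le\limsup_{\alpha\to\infty}\lambda_1(\alpha).
\]
If $\Gamma$ has contact of infinite order with its tangent planes at both poles, then $\beta\in C^\infty(\Gamma)$.
\end{theorem}

The second example shows that an isolated critical point which is not a local maximum can act like one, even for a polynomial. So Theorem \ref{T3} does not extend to all isolated critical points.

\begin{theorem}\label{T5}
Let $0\in\Omega$ and $m=x_1^{19}-(x_2^2+\dots+x_N^2)|x|^4$. The origin is the only zero of $\nabla m$, and it is not a local maximum. Nevertheless, the Dirichlet principal eigenvalue tends to $V(0)$.
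\end{theorem}

The third example shows that the condition on $m|_\Gamma$ in type III is needed.

\begin{theorem}\label{T6}
Let $N=2$ and $\beta=0$, and let $\Omega$ coincide with $\{x_2>0\}$ near $0$. There is $g\in C^\infty(\R)$, with $g'(0)=0$ and $g'>0$ elsewhere, such that $\liminf_{\alpha\to\infty}\lambda_1(\alpha)\le V(0)$ whenever $m=g(x_1)-x_1x_2$ near $0$.
\end{theorem}

\begin{remark}\label{R4}
(i) By Theorem \ref{T4}, boundedness does not imply convergence for a divergence-free drift under a Robin condition, even with $C^\infty$ data. The case of a constant $\beta>0$ is not settled here. The inductive switching in the proof follows \cite{BXZZ}, where it is applied to $m$. A small diffusion counterexample with $m\in C^{1,1}$ is given in \cite{Zh}.

(ii) The mechanism in Theorem \ref{T5} is an entropic barrier, as in \cite{Zw}: the way uphill is too narrow. The example can be moved to a flat boundary $\{x_N=0\}$ when $N\ge3$. Take $m=P(x_1,\dots,x_{N-1})-x_N$, where $P$ is the polynomial of Theorem \ref{T5} in $N-1$ variables, and $\beta=0$. Multiplying the test function below by a cutoff in $x_N$ gives $\limsup\lambda_1\le V(0)$. This $m$ satisfies condition (A3)(ii)(b) of \cite{PZ} with $\xi=e_N$. So that condition, as printed, does not prevent a point from contributing to the limit.

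(iii) In Theorem \ref{T6}, the origin is an isolated critical point with $\det D^2m=-1$, and it is not a local maximum. Extend $m$ generically and take $V=|x|^2$. Then the conclusion of Theorem \ref{old} fails. Thus non-degeneracy at a boundary zero of $\nabla m$ should be understood to include that of $m|_\Gamma$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T4}]
Write $x=(x',x_N)$ and $r=|x'|$. By convexity, $\CC$ consists of the upper pole $p$, and $x'\cdot n\ge0$ on $\Gamma$. Let $\theta:\R\to[1,2]$ be smooth, with bounded derivatives of all orders and $|\theta'|\le1$. Put
\[
\Psi=-r^2\theta(\log r),\qquad\beta_\theta=-\partial_n\Psi=(2\theta+\theta')(\log r)\;x'\cdot n\ge0 .
\]
Then $\Psi\in W^{2,\infty}(\Omega)$. The derivatives of order $k$ of $(2\theta+\theta')(\log r)$ are $O(r^{-k})$. The smooth function $x'\cdot n$ vanishes at the poles to second order, and to infinite order in the flat case. So $\beta_\theta$ has the stated regularity.

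Since $\nabla m\cdot\nabla\Psi=0$, \eqref{gs} reads
\[
Q(e^\Psi v)=\int_\Omega(|\nabla v|^2+qv^2)e^{2\Psi+sm},\qquad q=-\Delta\Psi-|\nabla\Psi|^2 .
\]
Hence $|\lambda_1|\le\|q\|_{L^\infty}$. Suppose that $\theta$ equals a constant $k$ near $-\infty$. Then $q$ is continuous and $q(p)=2(N-1)k$. The choice $v=1$ gives $\limsup\lambda_1\le q(p)$. By Lemma \ref{L1}, the measure $\varphi^2e^{sm}dx$ concentrates at $p$, so $\lambda_1\ge\int q\varphi^2e^{sm}\to q(p)$. Therefore $\lambda_1\to2(N-1)k$.

Let $k_j=1$ for odd $j$ and $k_j=2$ for even $j$, and start with $\theta_1=1$. Given $\theta_j$ equal to $k_j$ near $-\infty$, choose $\alpha_j\ge j$ such that
\[
|\lambda_1(\alpha_j)-2(N-1)k_j|<1/j\qquad\text{for }\beta=\beta_{\theta_j}.
\]
Obtain $\theta_{j+1}$ by inserting, far to the left, a translate of a fixed smooth transition between $k_j$ and $k_{j+1}$. The change of $\beta$ in the supremum norm tends to $0$ as the transition moves to $-\infty$. For fixed $\alpha$, the eigenvalue is continuous in that norm. So we can keep the $j$ strict inequalities obtained so far, and make the change of $\beta$ smaller than $2^{-j}$.

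The functions $\theta_j$ converge to an admissible $\theta$, and $\beta_{\theta_j}\to\beta_\theta$ uniformly. For $\beta_\theta$ we thus have $|\lambda_1(\alpha_j)-2(N-1)k_j|\le1/j$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Write $x=(x_1,x'')$. Since $\nabla_{x''}m=-(2|x|^4+4|x''|^2|x|^2)x''$ and $m(x_1,0)=x_1^{19}$, the statements about the origin follow.

Let $r=s^{-1/19}$ and $u=\min\{1,(2-|x|/r)^+\}$. On $\{|x|\le s^{-1/6}\}$ we have $u=1$ and $sm\ge-2$. So $\|u\|^2\ge cs^{-N/6}$. On $\{r\le|x|\le2r\}$ we have $sm\le2^{19}-sr^4|x''|^2$. So $\|\nabla u\|^2\le Cr^{-1}(sr^4)^{-(N-1)/2}$. Consequently, for every $N\ge2$,
\[
\frac{\|\nabla u\|^2}{\|u\|^2}\le Cs^{\frac{2N-1}{19}-\frac{2N-3}6}\to0 .
\]
The support of $u$ shrinks to $0$, so the upper limit of the eigenvalue is at most $V(0)$.

In particular $\|\nabla\varphi\|$ is bounded for the normalised Dirichlet eigenfunction. On $H_0^1(\Omega)$, the proof of \eqref{a} works with $\nabla m$ in place of $X$. Hence $\varphi^2e^{sm}dx$ concentrates at $0$, and the lower limit is at least $V(0)$.
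\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
Choose $\delta_k\downarrow0$ and $\eta_k=\delta_k\exp(-\delta_k^{-3})$ with $\delta_{k+1}<\eta_k/8$. Let $g_1\ge0$ be smooth, zero outside $\bigcup_k[\eta_k/2,\eta_k]$, and with positive integral $I_k$ over each of these intervals. Let $g_2\ge0$ be smooth, zero only at $0$, and such that $\int_{\eta_k}^{2\delta_k}g_2\le\eta_kI_k$. Both can be built as sums of bump functions with sufficiently small coefficients. Put $g'=g_1+g_2$ and $s_k=(g(2\delta_k)-g(\eta_k))^{-1}$. Then
\[
s_k\eta_k\ge1/I_k\to\infty,\qquad s_k\big(g(\eta_k)-g(\eta_k/2)\big)\ge1/\eta_k .
\]

Take $s=s_k$ and $u=h(x_1)\chi(x_2)$. Here $\chi$ is a fixed cutoff equal to $1$ near $0$. The function $h$ equals $1$ on $[\eta_k/2,\delta_k]$, vanishes outside $(\eta_k/4,2\delta_k)$, and is linear in between. On its support $sx_1\to\infty$ uniformly, so
\[
\int_0^\infty\chi^2e^{-sx_1x_2}dx_2=\frac{1+o(1)}{sx_1}.
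\]
For the same reason $\|\partial_2u\|=o(\|u\|)$, and $u^2e^{sm}dx/\|u\|^2$ concentrates at $0$. With $Z=s^{-1}e^{sg(\eta_k)}$, we have for large $k$
\[
\|u\|^2\ge\tfrac12Z\log\frac{\delta_k}{\eta_k}=\tfrac12Z\delta_k^{-3},\qquad\|\partial_1u\|^2\le CZ\big(\delta_k^{-2}+\eta_k^{-2}e^{-1/\eta_k}\big).
\]
Therefore $Q(u)/\|u\|^2\to V(0)$.
\end{proof}

\end{document}
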